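# Mixed QCD–weak logarithms in b-jet production at hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak corrections reduce the rate of bottom-quark jets at TeV transverse momenta by ten percent or more. They are known at order $\alpha_s^2\alpha$ and are commonly combined with QCD corrections by addition or multiplication. We determine all terms of the next order, $\alpha_s^3\alpha$, that grow with $L=\ln(Q^2/m_W^2)$, including real QCD radiation and the full dependence on $m_t/m_W$. We also show that the leading logarithm at order $\alpha_s^{2+n}\alpha$, $n\ge1$, is $L^{2n+1}$, whereas multiplication gives only $L^2$. The two highest towers of logarithms are summed to all orders in $\alpha_s$, in closed form and with full colour dependence. Photonic corrections and real $W$ and $Z$ production are not included.

## I. Introduction

Energetic bottom-quark jets are a signature of many hypothetical heavy particles, so their Standard Model rate must be known accurately. In the TeV range the prediction is affected both by QCD radiation and by weak Sudakov logarithms.

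Following a first study of $b\bar b$ production [1], Kühn, Scharf and Uwer [2] calculated the weak corrections of order $\alpha_s^2\alpha$ for events with one or two $b$-jets. They found effects of up to $-14\%$. Complete one-loop electroweak results now exist for two and three jets [3,4,5].

Beyond one loop, the logarithms of *amplitudes* with a fixed number of partons are governed by factorisation [6,7], and the two highest electroweak two-loop terms have been automated [8]. Mixed two-loop amplitudes were recently obtained for $e^+e^-\to b\bar b$ [9], but to our knowledge not for hadronic jet production. Mixed effects in jet cross sections are estimated by multiplying correction factors or by attaching Sudakov weights to simulated events [10]. The relevance of gluon splitting for weak effects in flavoured jets was noted in Ref. [11]. Logarithms of order $\alpha^2$ from weak exchange between spectator quarks were studied in Ref. [12].

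Here we treat the *cross section*, summed over QCD radiation, at first order in $\alpha$. There are two results:

1. Eq. (III.12) gives all logarithms $L^3$, $L^2$ and $L$ at order $\alpha_s^3\alpha$, in all channels. It consists of explicit terms and one next-to-leading order (NLO) QCD integration with an explicit weight.
2. Eqs. (III.20)–(III.23) give the terms $L^{2n+1}$ and $L^{2n}$ at every higher order.

The second result arises because each quark pair created in the QCD cascade brings its own weak Sudakov factor. We count these pairs with methods developed for heavy-quark and jet multiplicities [13,14,15,16]. The derivation takes as given high-energy factorisation [7], collinear factorisation, and coherent branching at next-to-double-logarithmic accuracy [15,16].

Section II fixes the notation and collects the one-loop input. The mixed corrections are derived in Section III. Section IV contains checks and estimates of their size, and Section V concludes.

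## II. Bottom-jet production at order $\alpha_s^2\alpha$

The Born processes are $q\bar q\to b\bar b$, $gg\to b\bar b$, $b\bar b\to b\bar b$ and their crossings, with $q=u,d,s,c$. Jets and their flavour are defined by an infrared-safe algorithm such as that of Ref. [11]. Jet radii and scattering angles are of order one, so that all Born invariants are of order $Q^2$. We take $Q\to\infty$ at fixed particle masses and drop power corrections.

As in Ref. [2], five flavours are massless, the quark mixing matrix is the unit matrix, and photons are omitted. Final states with real $W$, $Z$ or top quarks are not counted. By QCD we mean five-flavour QCD: top quarks appear only on lines or loops that couple to a weak boson.

We write
$$a=\frac{\alpha}{4\pi},\qquad a_s=\frac{\alpha_s(Q^2)}{2\pi},\qquad L_V=\ln\frac{Q^2}{m_V^2},\qquad L=L_W,\qquad \eta=\ln\frac{m_Z^2}{m_W^2}.$$
The contribution of order $\alpha_s^{2+n}\alpha$ is $\sigma^{(n)}$. The hadronic Born cross section is $d\sigma_0$, and $\int d\sigma_0$ includes the sum over channels. Parton densities $F_i$ are taken at the scale $Q$ and obey $dF/d\ln\mu^2=a_sP\otimes F$. We use $p(z)=(1+z^2)/(1-z)$, $T_R=1/2$ and $n_f=5$.

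A quark of flavour $f$ and chirality $h$ has the $Z$ charge $e_{fh}=(T_3^f\delta_{hL}-s_W^2Q_f)/(s_Wc_W)$. Its squared couplings to $Z$, $W$ and the charged Goldstone boson $\phi$ are
$$c^Z=e_{fh}^2,\qquad c^W=\frac{\delta_{hL}}{2s_W^2},\qquad y=\delta_{hL}Y_f,\qquad Y_f=\delta_{fb}Y,\qquad Y=\frac{m_t^2}{2s_W^2m_W^2}.\tag{II.1}$$
We set $c=c^Z+c^W$, $\kappa_f^V=\sum_hc^V$ and $\kappa_f=\kappa_f^Z+\kappa_f^W$. The sums of $\kappa_f$ and $\kappa_f^Z$ over the five massless flavours are $\Lambda$ and $\Lambda_Z$.

If all invariants are large, the one-loop weak amplitude is $S\,\mathcal M_{\rm tree}+\mathcal H$ [6,7]. Here $\mathcal H$ is the minimally subtracted massless amplitude at $\mu=Q$. It contains no $L$, and
$$S=-a\sum_{{\rm lines}\,(ij)}\Big\{\sum_{V=W,Z}c^V\big[L_V^2+2L_V\ell_{ij}-3L_V\big]+\frac y2L\Big\}+2aL_Z{\sum_{i<j}}'e_ie_j\,\ell_{ij}+{\rm const},\tag{II.2}$$
with $\ell_{ij}=\ln(-s_{ij}/Q^2-i0)$. Momenta and $Z$ charges are counted as outgoing. The first sum runs over open quark lines with ends $i,j$, and the primed sum over ends of different lines. With at most two lines, one of them a bottom line, $W$ exchange between different lines does not occur. For identical quarks, $S$ acts separately on each pairing of the ends into lines.

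We also need the relative weak correction to the rate of a gluon–quark–quark vertex with on-shell quarks and gluon virtuality $q^2$. Put $l_V=\ln(|q^2|/m_V^2)$ and $l=l_W$. For large spacelike (S) and timelike (T) virtualities, Appendix A gives
$$w_f^{\rm S}(l)=-a\sum_V\kappa_f^V\Big[l_V^2-3l_V+\frac72+\frac{2\pi^2}3\Big]-\frac a2Y_f\,l+a\,\delta_{fb}k_b,\qquad w_f^{\rm T}=w_f^{\rm S}+a\pi^2\kappa_f.\tag{II.3}$$
With $r=m_t^2/m_W^2$,
$$\begin{aligned}k_b&=\frac{I_1+2I_2}{s_W^2}+Y\Big(I_1+\frac14\Big),\\ I_1&=\frac{r}{2(1-r)}+\frac{r^2\ln r}{2(1-r)^2},\qquad I_2=\frac{\pi^2}6-{\rm Li}_2(1-r)+\frac{r\ln r}{1-r}.\end{aligned}\tag{II.4}$$

## III. Mixed corrections to bottom-quark production

At order $\alpha_s^3\alpha$ there are contributions with two, three and four partons in the final state. We extract the mass dependence of each, combine them, and then pass to higher orders.

### III.1 Weak corrections to collinear splittings

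Consider a collinear pair of virtuality $|q^2|\ll Q^2$. The amplitude factorises into the weakly corrected hard amplitude and a splitting amplitude. For $|q^2|\ll m_W^2$ the weak bosons decouple from the splitting. The region $|q^2|\sim m_W^2$ contributes a constant to $\int dq^2/q^2$. The logarithms are therefore fixed by the limit $|q^2|\gg m_W^2$, provided its non-logarithmic terms are kept.

If the off-shell parton is a gluon, the correction is the vertex function (II.3). It equals $w_f^{\rm T}$ for final-state $g\to f\bar f$, and $w_f^{\rm S}$ when an incoming quark supplies the gluon.

Next let a quark split into a quark with momentum fraction $z$ and a gluon. The colour-suppressed part of the one-loop QCD splitting amplitude [17] gives the relative correction from a massless abelian vector boson:
$$2ac\Big\{\frac{1-z^{-\epsilon}}{\epsilon^2}\Big(\frac{\mu^2}{-q^2}\Big)^{\epsilon}-{\rm Li}_2(1-z)-\frac\theta2(1-z)\Big\}.\tag{III.1}$$
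Here $\theta=1$ if quark and gluon have equal helicities, and $\theta=0$ otherwise. A massless scalar gives $-\frac12ay\,\theta(1-z)$, as shown in Appendix A.

After minimal subtraction these expressions describe the change of $\mathcal H$. The splitting also replaces $s_{ij}$ by $zs_{ij}$, which changes $S$ by $-2a\sum_Vc^VL_V\ln z$. The primed sum in (II.2) is unchanged, because the charges of the other line add to zero. The total is independent of $Q$:
$$-a\sum_Vc^V\Big[2\ln z\,\ln\frac{-q^2}{m_V^2}+\ln^2z+2\,{\rm Li}_2(1-z)\Big]-a\,\theta\Big(c+\frac y2\Big)(1-z).\tag{III.2}$$
This vanishes for $z\to1$. The correction vanishes in that limit at any virtuality, since a soft gluon couples only to the total colour of the quark and its weak fluctuations. The soft endpoint thus produces no further logarithm.

The tree-level weights for $\theta=1$ and $\theta=0$ are $C_F/(1-z)$ and $C_Fz^2/(1-z)$. Both chiralities occur equally often in the QCD Born process. Taking twice the real part and averaging therefore replaces $c$ by $\kappa_f$ and $y$ by $Y_f$. The required integrals are
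$$\int_0^1dz\,p(z)\,\big\{\ln z,\ \ln^2z,\ {\rm Li}_2(1-z)\big\}=\Big\{\frac54-\frac{\pi^2}3,\ \ 4\zeta_3-\frac94,\ \ 2\zeta_3-\frac{\pi^2}4+\frac{13}8\Big\}.$$

Initial-state splittings with momentum fraction $x$ follow by crossing. One sets $z=1/x$ for an incoming quark and $z=1-1/x$ for an incoming gluon. Strict factorisation is violated in spacelike splittings, but at one loop only by absorptive terms [18], which drop out of the interference with the Born amplitude. With $l_f=l-\eta\,\kappa_f^Z/\kappa_f$, the real part of (III.2) gives
$$\begin{aligned}
K_{qq}&=C_F\Big\{2\kappa_f\,p(x)\big[l_f\ln x+{\rm Li}_2(1-x)\big]+\big(\kappa_f+\tfrac12Y_f\big)x\Big\},\\
K_{qg}&=-T_R\Big\{\kappa_f\big[x^2+(1-x)^2\big]\Big[2l_f\ln\frac{1-x}x+\ln^2(1-x)+2\,{\rm Li}_2(1-x)-\frac{2\pi^2}3\Big]+\big(\kappa_f+\tfrac12Y_f\big)x\Big\}.
\end{aligned}\tag{III.3}$$

The relative correction per unit $l$ is $a_sR(l)$, where $R$ is the sum over the four Born legs of
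$$R_i(l)=\begin{cases}
\frac13\sum_fw_f^{\rm T}(l)&\text{outgoing gluon},\\[1mm]
\sum_fw_f^{\rm S}(l)\,P_{gq}\otimes(F_f+F_{\bar f})/F_g&\text{incoming gluon},\\[1mm]
aC_F\Big\{\kappa_f\Big[\big(\frac{2\pi^2}3-\frac52\big)l_f+\frac{\pi^2}2-2-8\zeta_3\Big]-\frac12Y_f\Big\}&\text{outgoing (anti)quark},\\[1mm]
a\,\big(K_{qq}\otimes F_f+K_{qg}\otimes F_g\big)/F_f&\text{incoming (anti)quark}.
\end{cases}\tag{III.4}$$

### III.2 Two-loop virtual corrections

After minimal subtraction of its QCD poles, the amplitude is the product of a low-energy factor and the subtracted massless amplitude [7]. The low-energy factor evolves in $\ln\mu$ with minus the weak part of the massless anomalous dimension.

At relative order $\alpha\alpha_s$ this factor has no new dependence on the invariants. Such a dependence would come from the exponent of the soft Wilson-line correlator. That exponent has no term with one gluon and one weak boson, because the two do not interact and their charges commute. Correspondingly, the mixed anomalous dimension is a sum of one-particle terms [19]:
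$$\gamma_{fh}=\frac{aa_s}2C_F\Big[c\,(4\pi^2-3-48\zeta_3)-y\Big(2+\frac{\pi^2}3\Big)\Big],\qquad\gamma_g=\frac{aa_s}2\,\Pi,\qquad\Pi=\Lambda+\kappa_t-2Y.\tag{III.5}$$

These values follow from the single poles in Eqs. (4.2) and (4.4) of Ref. [20], which treats QCD with $N_\epsilon$ scalars of Yukawa coupling $\alpha_e$. One drops the $C_A$ terms and replaces one factor $\alpha_sC_F$ by $\alpha c$ in all possible ways, or $N_\epsilon\alpha_eC_F$ by $\alpha y$. In closed loops $y=Y,Y,2Y$ for $b_L,t_L,t_R$, which includes the neutral scalars. The same quantity $\gamma_g$ is the weak contribution to $d\ln\alpha_s/d\ln\mu^2$.

Evolution from $m_W$ to $Q$ thus multiplies the amplitude by $1-\frac12L\sum_i\gamma_i+L\gamma_g$, in addition to the product of $S$ with the one-loop QCD amplitude. For a Born process with $n_g$ gluons this gives
$$\sigma_\gamma=aa_sL\int d\sigma_0\Big\{C_F\sum_{\text{quark legs}}\Big[\kappa_f\Big(\frac34-\pi^2+12\zeta_3\Big)+Y_f\Big(\frac12+\frac{\pi^2}{12}\Big)\Big]+\Big(1-\frac{n_g}2\Big)\Pi\Big\}.\tag{III.6}$$

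The Yukawa coupling also runs, $Y(\mu)=Y[1-3C_Fa_s\ln(\mu^2/m_W^2)]$ up to a constant. Let $d\sigma_\phi$ be the one-loop $\phi$-exchange correction in the Feynman gauge [2], and $n_b$ the number of bottom lines. By Appendix A, $d\sigma_\phi$ has three parts:

- The constant $n_baY(I_1-\frac14)\,d\sigma_0$ belongs to the scale $m_W$ and acquires no logarithm.
- The logarithm $-\frac12n_baYL\,d\sigma_0$ becomes an integral of $Y(\mu)$ over $\ln\mu^2$.
- The hard remainder is proportional to $Y(Q)$.

The running therefore adds
$$\sigma_Y=-3C_Fa_sL\int\Big[d\sigma_\phi-n_baY\Big(I_1-\frac14-\frac L4\Big)d\sigma_0\Big].\tag{III.7}$$

### III.3 Interference with weak tree amplitudes

Amplitudes with a tree-level weak propagator also interfere with QCD amplitudes. If the propagator is hard, its mass can be neglected. If it couples to a collinear or soft quark pair, the pair is a colour singlet. The singular part of the QCD amplitude produces the same pair as an octet, apart from absorptive terms. These regions give no logarithm.

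The exception is the triple-collinear limit of three quarks, where the two amplitudes can pair the quarks differently. In QCD this interference has no subdivergences. Its rate per unit $\ln|s_{123}|$ is $a_s^2C_F(C_F-C_A/2)$ times a kernel. For an outgoing quark the kernel is [21]
$$\mathcal P(z)=4z-\frac72+\frac{5z^2-2}{2(1-z)}\ln z+p(z)\,{\rm Li}_2(1-z),\qquad K_0=\int_0^1\mathcal P\,dz=\frac{13}4-\frac{\pi^2}2+2\zeta_3.\tag{III.8}$$
The initial-state kernels for $q\to q$ and $\bar q\to q$ are the identical-quark terms of the two-loop splitting functions [22,23]:
$$\begin{aligned}
K_1(x)&=-2x\,\mathcal P(1/x)=7x-8-\frac{5-2x^2}{1-x}\ln x-p(x)\big[2\,{\rm Li}_2(1-x)+\ln^2x\big],\\
K_2(x)&=2p(-x)\int_{x/(1+x)}^{1/(1+x)}\frac{dz}z\ln\frac{1-z}z+2(1+x)\ln x+4(1-x).
\end{aligned}\tag{III.9}$$

Either gluon can be replaced by a $Z$, so $a_s(C_F-C_A/2)\to4ac^Z$. A $W$ can replace only one gluon for each flavour assignment. For $K_0$ and $K_2$ this is compensated by the absence of the symmetry factor $1/2$. For $K_1$ the two replacements belong to different parent flavours.

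The interference decouples below $m_W^2$, so the integral over $s_{123}$ yields $L$:
$$\sigma_{\rm int}=2aa_sC_FL\int d\sigma_0\sum_{\text{quark legs}}X,\tag{III.10}$$
$$\begin{aligned}X_{\rm out}&=(\kappa_f^Z+\tilde\kappa_f)K_0,\\ X_{\rm in}&=\frac{K_1\otimes\big[\kappa_f^ZF_f+\frac12\tilde\kappa_f(F_f+F_{f'})\big]+K_2\otimes\big[\kappa_f^ZF_{\bar f}+\tilde\kappa_fF_{\bar f'}\big]}{F_f}.\end{aligned}\tag{III.11}$$
Here $f'$ is the isospin partner of $f$. For light quarks $\tilde\kappa_f=\kappa_f^W$, while $\tilde\kappa_b=0$ because real top quarks are excluded.

### III.4 The cross section at order $\alpha_s^3\alpha$

Introduce a resolution $\Delta=Q^2e^\lambda\ll Q^2$ and keep $\lambda$ fixed as $L\to\infty$. Let $\hat S=S-S|_{L=0}$, at fixed mass ratios.

Define $\sigma_S(\lambda)$ as the NLO QCD correction in which every amplitude is multiplied by $1+\hat S$, keeping the term linear in $\hat S$. If two partons can come from one parent and have $|s_{ij}|<\Delta$, they are merged before $\hat S$ is evaluated. Soft gluons do not change $\hat S$, so $\sigma_S$ is infrared safe.

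Outside the merging region, (II.2) shows that $\sigma_S$ contains the whole $L$ dependence of the three-parton contribution. Inside it, $\sigma_S$ contains the weak correction to the hard process. The correction to the splitting adds $a_s\int_0^{L+\lambda}R\,dl$ and a constant. Changing the lower limit to $\lambda$ alters only terms independent of $L$. Hence
$$\boxed{\ \sigma^{(1)}=\lim_{\lambda\to-\infty}\Big[\sigma_S(\lambda)+a_s\int d\sigma_0\int_\lambda^{L+\lambda}dl\,R(l)\Big]+\sigma_\gamma+\sigma_Y+\sigma_{\rm int}+O(L^0).\ }\tag{III.12}$$

To see that the limit exists, compare (II.2) with (II.3) and (III.2). This gives
$$\frac{d\sigma_S}{d\lambda}=-a_s\int d\sigma_0\,\big[R(L+\lambda)-R(\lambda)\big]$$
up to powers of $e^\lambda$, which cancels the derivative of the second term in (III.12).

The weight $\hat S$ is quadratic in $L$, but the integral of $R$ is cubic. Let $\hat P$ be the matrix whose only entries are $\hat P_{gf}=\hat P_{g\bar f}=\kappa_fP_{gq}$. With $n_g^{\rm out}$ outgoing gluons, the leading term is
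$$\sigma^{(1)}=-\frac{aa_sL^3}3\int d\sigma_0\Big[\frac\Lambda3\,n_g^{\rm out}+\sum_{i\ \rm in}\frac{(\hat P\otimes F)_i}{F_i}\Big]+O(L^2).\tag{III.13}$$
It is negative in the gluon-induced channels and absent in the others.

### III.5 Higher orders in $\alpha_s$

In a strongly ordered cascade the collinear limits of Section III.1 can be iterated. At first order in $\alpha$ the weak correction is then that of the hard process plus one term for each branching. QCD branching conserves probability, so we need the mean value of this sum.

Above the scale $m_W$, the number of gluons has the form $\sum_k(a_sL^2)^k$. The number of secondary quarks carries an additional factor $a_sL$. At order $aa_s^n$ the possible sources therefore contribute at most as follows.

| Source | Highest power |
|---|---|
| Timelike $g\to f\bar f$, weight $w^{\rm T}\sim l^2$ | $L^{2n+1}$ |
| $f\to g$ in the single-logarithmic spacelike chain, weight $w^{\rm S}\sim l^2$ | $L^{n+2}$ |
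| Eq. (III.2) on Born legs or in the spacelike chain | $L^{n+1}$ |
| Eq. (III.2) on secondary quarks | $L^{2n-1}$ |
| Eqs. (III.5) and (III.10), one factor $aa_sL$ per parton | $L^{2n-1}$ |
| Weak exchange between a secondary pair and another line | $L^{2n-1}$ |

The last entry holds because the pair is a weak singlet. The exchange is linear in $l$ and requires an opening angle comparable to the emission angle, which costs a second logarithm. For $n\ge2$, only the first two rows reach $L^{2n+1}$ or $L^{2n}$.

**Timelike pairs.** Let $G(\tau)$ be the mean number of gluons that can produce a pair of mass $m^2=Q^2e^{-\tau}$ [13,14]. The pairs contribute the relative correction
$$\delta_{\rm T}=\int_0^Ld\tau\,\frac{a_s(\tau)}3\,G(\tau)\sum_fw_f^{\rm T}(L-\tau).\tag{III.14}$$
To the required accuracy $a_s(\tau)=a_s(1+\beta a_s\tau)$, with $\beta=\frac{11}6C_A-\frac13n_f$, and
$$\sum_fw_f^{\rm T}(l)=-a\Lambda\,(l^2-2l_0l),\qquad l_0=\frac32+\frac{\Lambda_Z}\Lambda\eta-\frac Y{4\Lambda}.\tag{III.15}$$

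The second tower is sensitive to the precise resolution scale in $G$. A dipole emits a soft gluon of mass $m$ with the factor
$$\frac{2p_i\cdot p_j}{(p_i\cdot k)(p_j\cdot k)}=\frac4{k_T^2+m^2}.$$
Its rapidity range also depends only on $k_T^2+m^2$. The rate is therefore that of massless gluons with $k_T>m$, with no rescaling of $m$, and the $k_T$ multiplicity equations [15] apply.

Let $N_i(\tau')$ be the number of gluons resolved at $\tau$ in a jet started by parton $i$ at $k_T^2=Q^2e^{-\tau'}$. With $B=\beta+\frac23n_f$,
$$\begin{aligned}
N_g(\tau')&=1+\int_{\tau'}^\tau d\tau''a_s(\tau'')\Big\{\big[C_A(\tau''-\tau')-B\big]N_g(\tau'')+\tfrac23n_fN_q(\tau'')\Big\},\\
N_q(\tau')&=C_F\int_{\tau'}^\tau d\tau''a_s(\tau'')\big(\tau''-\tau'-\tfrac32\big)N_g(\tau'').
\end{aligned}\tag{III.16}$$

These jets are produced by the Born legs in three ways.

1. Soft gluons are emitted with density $-2a_s\sum_{i<j}\langle T_i\cdot T_j\rangle\ln(|s_{ij}|/k_T^2)=a_s(C_\Sigma\tau'+\Omega)$. Here $C_\Sigma=\sum_iT_i^2$, the brackets denote the Born average, and $\Omega=-2\sum_{i<j}\langle T_i\cdot T_j\rangle\ln(|s_{ij}|/Q^2)$.
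2. Hard collinear splittings of outgoing legs enter as in (III.16).
3. An incoming leg $i$ descends from a parton $j$ with weight $a_s\rho_{ij}$, where $\rho_{ij}=P_{ij}\otimes F_j/F_i$ (compare Ref. [16]). For $j=i$ one removes the endpoint term, $\frac32C_F$ or $\beta$, to obtain the real emission. For $j\ne i$ a quark jet is emitted, and the Casimir of the beam at smaller angles changes from $C_i$ to $C_j$. This adds $(C_F+C_j-C_i)N_q/C_F$ gluons.

Together these give
$$\begin{aligned}
G(\tau)&=n_g^{\rm out}+\int_0^\tau d\tau'a_s(\tau')\Big[(C_\Sigma\tau'+B_1)N_g(\tau')+\frac{B_2}{C_F}N_q(\tau')\Big],\\
B_1&=\Omega-\tfrac32C_F(4-n_g)-\beta n_g-\tfrac23n_fn_g^{\rm out}+\sum_{i\ \rm in}\rho_{ii},\\
B_2&=\tfrac23n_fC_Fn_g^{\rm out}+C_A\sum_{\text{quarks in}}\rho_{qg}+(2C_F-C_A)\sum_{\text{gluons in}}\rho_{gq}.
\end{aligned}\tag{III.17}$$
In $\rho_{gq}$ all quarks and antiquarks are summed. Explicit forms of $\Omega$ are in Appendix C.

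At fixed coupling we take the Laplace transform in $\tau-\tau'$, with variable $\omega$. Put $\xi=C_Aa_s/\omega^2$ and $B'=2n_fC_F/(3C_A)$. Keeping two towers in $N_g$ and one in $N_q$,
$$\tilde N_g=\frac1{\omega(1-\xi)}+\frac{a_s}{\omega^2}\frac{B'\xi-B}{(1-\xi)^2},\qquad\tilde N_q=\frac{C_F}{C_A}\frac\xi{\omega(1-\xi)}.\tag{III.18}$$

The running coupling matters only in the leading chains. A chain of $k$ emissions has the weight $\prod_{i=1}^k(\tau_i-\tau_{i-1})$ on $0=\tau_0<\dots<\tau_k<\tau$. With this weight $\langle\tau_i\rangle=2i\tau/(2k+1)$. The running thus gives the relative correction $\beta a_s\tau\,k(k+1)/(2k+1)$.

Expanding (III.18) in $\xi$ and inserting it in (III.17), we obtain
$$\begin{aligned}
G(\tau)&=n_g^{\rm out}+\frac{C_\Sigma}{C_A}\sum_{k\ge1}\frac{(C_Aa_s)^k\tau^{2k}}{(2k)!}+a_s\sum_{k\ge0}g_k\frac{(C_Aa_s)^k\tau^{2k+1}}{(2k+1)!},\\
g_0&=B_1,\qquad g_{k\ge1}=B_1+\frac{B_2}{C_A}+\frac{C_\Sigma}{C_A}\big[\beta k(k+1)-Bk+B'(k-1)\big].
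\end{aligned}\tag{III.19}$$

**Spacelike chain.** Here we insert $-a(L-\tau)^2a_s(\tau)\hat P$ once into the evolution of the parton densities. The evolution after the insertion gives $1+a_s\tau P$, and the densities before it are $(1-a_s\tau P)\otimes F$. The lowest order reproduces the second term of (III.13). Since $\int_0^L\tau(L-\tau)^2d\tau=L^4/12$, the next order is
$$\delta_{\rm S}=-\frac{aa_s^2L^4}{12}\sum_{i\ \rm in}\frac{\big[(P\otimes\hat P-\hat P\otimes P+\beta\hat P)\otimes F\big]_i}{F_i}.\tag{III.20}$$
Later orders of this chain lie below the second tower.

**Sum of both contributions.** Eq. (III.14) is integrated with $\int_0^L(L-\tau)^j\tau^kd\tau=j!\,k!\,L^{j+k+1}/(j+k+1)!$. Writing $\sigma^{(n)}=\int d\sigma_0\,\delta^{(n)}$, we find for every $n\ge2$
$$\boxed{\ \delta^{(n)}=-\frac23\,a\Lambda\,a_s^nC_A^{n-2}\Big[C_\Sigma\frac{L^{2n+1}}{(2n+1)!}+d_n\frac{L^{2n}}{(2n)!}\Big]+\delta_{n2}\,\delta_{\rm S}+O(aa_s^nL^{2n-1}),\ }\tag{III.21}$$
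where
$$\begin{aligned}
d_2&=B_1-l_0C_\Sigma+\beta n_g^{\rm out},\\
d_{n\ge3}&=D(n)\equiv B_1-l_0C_\Sigma+\frac{B_2}{C_A}+\frac{C_\Sigma}{C_A}\big[\beta(n^2-n-1)-B(n-2)+B'(n-3)\big].
\end{aligned}\tag{III.22}$$
With $\nu=\sqrt{C_Aa_s}\,L$, the two towers sum to
$$\begin{aligned}\sum_{n\ge2}\delta^{(n)}=\delta_{\rm S}-\frac{2a\Lambda}{3C_A^2}\Big\{&C_\Sigma L\Big[\frac{\sinh\nu}\nu-1-\frac{\nu^2}6\Big]+d_2\frac{\nu^4}{24}\\&+D\Big(\frac\nu2\frac d{d\nu}\Big)\Big[\cosh\nu-1-\frac{\nu^2}2-\frac{\nu^4}{24}\Big]\Big\}.\end{aligned}\tag{III.23}$$

## IV. Results

We made three analytic checks.

First, (II.3) agrees with the high-energy limit of the $W$ and $\phi$ vertex corrections of Ref. [2], including the dependence on $r$. In that limit the triangle function there becomes $2s\,{\rm C}_0\to\ln^2(-s/m_W^2)+4\,{\rm Li}_2(1-r)$.

Second, (III.12) can be applied to the decay of a colour-singlet current with an abelian massive boson. Its logarithms must then cancel against real emission of that boson, which is known independently from the two-loop photon fragmentation kernel. Appendix B shows that the rational, $\pi^2$ and $\zeta_3$ terms all cancel. This tests the gauge-boson terms for outgoing quarks in Sections III.1–III.3 together.

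Third, for a colour-singlet quark pair one has $C_\Sigma=2C_F$, $B_1=-3C_F$ and $B_2=0$. Adding the primary and secondary quarks to (III.19) gives
$$2+a_sC_F(\tau^2-3\tau)+a_s^2C_F\Big[\frac{C_A}{12}\tau^4+\frac{C_A-n_f}9\tau^3\Big],$$
which is the known jet multiplicity [15].

Multiplying the QCD cross section by the one-loop weak factor gives no power above $L^2$. It therefore misses (III.13) and both towers in (III.21). For $n\ge2$ the leading tower is negative and depends on the process only through $C_\Sigma$. This equals $16/3$ for four quarks and $26/3$ for the gluon-induced channels.

To indicate the size, we take the couplings and boson masses of Ref. [2] and $m_t=172.5$ GeV. Then $\Lambda\simeq16.2$, $Y\simeq10.4$ and $l_0\simeq1.42$. For $Q=4$ TeV, $L\simeq7.81$.

- The cubic term of one outgoing gluon is $-0.85\%$. The complete integral $a_s\int_0^LR_i\,dl$ for that leg is $-0.33\%$, so the lower logarithms in (III.12) are essential.
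- For $gg\to b\bar b$ at $90^\circ$ and $Q^2=s$, the term $aa_s^2L^5$ is $-0.36\%$. The part of the $L^4$ term that does not involve parton densities is about $+0.7\%$.

These examples are below one percent. At LHC energies the second tower is not smaller than the first, so (III.23) describes the asymptotic behaviour and should not be used alone as a precision estimate. We have not performed the numerical integration of $\sigma_S$ or the convolutions with parton densities, and we give no hadronic distributions.

## V. Conclusion

We have extended the weak corrections to $b$-jet production beyond order $\alpha_s^2\alpha$. At order $\alpha_s^3\alpha$ every term that grows with energy is determined, including those driven by the top Yukawa coupling. The non-logarithmic term and the power corrections remain unknown. At higher orders the weak correction grows with the number of secondary quark pairs, and its two leading towers have the closed form (III.23). In a jet cross section without real weak bosons, QCD and weak corrections therefore fail to factorise already in the leading logarithms.

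## A. Top-mass and Goldstone contributions

We suppress the factors that define the $\overline{\rm MS}$ scale. The top mass enters the collinear integrals [7] through $D_x=xm_W^2+(1-x)m_t^2$. For the two ends of a line they are
$$-a\,\Gamma(\epsilon)\int_0^1dx\,\Big\{c^W\Big[\frac{4x}{1-x}+(2-2\epsilon)x\Big]+yx\Big\}D_x^{-\epsilon}.$$
The difference from $m_t=0$ needs no regulator. It equals $a[c^W(4I_2+2I_1)+yI_1]$, where
$$\{I_1,I_2\}=\int_0^1dx\,\Big\{x,\frac x{1-x}\Big\}\ln\Big(1+r\frac{1-x}x\Big).$$
Evaluating these integrals gives (II.4). The finite scalar part at $\mu=Q$ is $ay(I_1-\frac14-\frac L2)$.

A massless scalar corrects the vertex $\gamma^\mu$ by
$$ay\int d^3x\,\delta\Big(1-\sum_{i=0}^2x_i\Big)\Big[(1-\epsilon)\Gamma(\epsilon)E^{-\epsilon}\gamma^\mu+\frac{\not\!k_1\gamma^\mu\not\!k_2}E\Big],$$
where $k_{1,2}$ are the internal quark momenta after the Feynman shift. When only one leg is off shell, $E$ is $-q^2$ times a product of two Feynman parameters. The first term then gives $ay\big[\frac1{2\epsilon}-\frac12\ln(-q^2)+1\big]$.

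For an off-shell gluon the second term gives $-\frac12ay$. Adding the collinear part yields $ay(I_1+\frac14-\frac l2)$. Together with the known massive-vector form factor [7], this gives (II.3).

For an off-shell quark of momentum $q=p+k$, the first term cancels the self-energy $-ay\,\Gamma(\epsilon)\int dx\,x\,[-x(1-x)q^2]^{-\epsilon}$. In the second term,
$$k_1=x_0p-x_2k,\qquad k_2=x_0p+(1-x_2)k,\qquad E=-x_0x_2q^2.$$
Including the quark propagator, it equals $-\frac12ay\,\bar u(p)\not\!\varepsilon\not\!k/q^2$. The tree amplitude is $\bar u(p)\not\!\varepsilon\not\!q/q^2$. The spinor $\bar u\not\!\varepsilon\not\!k$ vanishes for opposite helicities. For equal helicities it tends to $(1-z)\,\bar u\not\!\varepsilon\not\!q$ in the collinear limit. This is the scalar term in (III.2).

## B. Cancellation against real boson emission

Consider a current decaying into $q\bar q(g)$, with one abelian vector boson of coupling $\kappa=2c$. Let $x_{1,2}$ be the quark energy fractions and $\chi$ the angle between the quarks. The weight in $\sigma_S$ is
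$$-a\kappa\Big[L^2-3L+2L\ln\Big(x_1x_2\sin^2\frac\chi2\Big)\Big].$$

We divide real boson emission at a small energy fraction $x_0$.

- Below $x_0$, eikonal emission has the $L$-dependent weight $a\kappa[L^2+4L\ln x_0+2L\ln\sin^2\frac\chi2]$.
- Above $x_0$, a quark with energy fraction $z$ fragments into the boson with the logarithmic weight $a\kappa L[2\ln(z/x_0)-\frac32]$.

All terms except $\ln(x_1x_2)$ and $\ln z$ cancel between the three weights. The initial condition of the fragmentation function is integrable at small energy fraction. Its evolution does not contribute, because $\int P_{qq}\,dz=0$.

In units of $2aa_sC_F\kappa$, the remaining real emission is
$$L^2\int_0^1p(z)\ln z\,dz+L\int_0^1\big[2c_q(z)\ln z+P^{(1)}_{\gamma q}(z)\big]dz.$$
The one-loop coefficient function and the two-loop kernel are [22,24]
$$\begin{aligned}
c_q&=p(z)\ln[z^2(1-z)]-\frac3{2(1-z)}+\frac{5-3z}2,\\
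P^{(1)}_{\gamma q}&=\frac{9z-1}2+\Big(\frac z2-8\Big)\ln z+2z\ln(1-z)+\Big(1-\frac z2\Big)\ln^2z\\
&\quad+\frac{1+(1-z)^2}z\Big[\ln^2(1-z)+4\ln z\ln(1-z)+8\,{\rm Li}_2(1-z)-\frac{4\pi^2}3\Big].
\end{aligned}$$

The coefficient of $L^2$ is $\frac54-\frac{\pi^2}3$, which cancels the one from (III.4). The term $\ln(x_1x_2)$ in $\sigma_S$ gives
$$-2L\int_0^1dz\,\ln z\,\Big[p(z)(\ln z-\lambda)-\frac3{2(1-z)}+\frac{3-z}2\Big].$$
Its $\lambda$ dependence cancels in (III.12). Together with the $c_q$ term it leaves $2L\int_0^1\ln z\,\{p(z)\ln[z(1-z)]+1-z\}\,dz$.

The coefficients of $L$ are then as follows.

| Contribution | $1$ | $\pi^2$ | $\zeta_3$ |
|---|---|---|---|
| Splitting, Eq. (III.4) | $-2$ | $1/2$ | $-8$ |
| Two-loop virtual, Eq. (III.6) | $3/4$ | $-1$ | $12$ |
| Interference, Eq. (III.10) | $13/2$ | $-1$ | $4$ |
| $\ln(x_1x_2)$ and $c_q$ | $-12$ | $1/2$ | $12$ |
| $\int P^{(1)}_{\gamma q}\,dz$ | $27/4$ | $1$ | $-20$ |
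| Sum | $0$ | $0$ | $0$ |

## C. Colour correlations

The averages $\langle T_i\cdot T_j\rangle$ are the coefficients of the soft radiation patterns of Ref. [25]. For three colours, with $\ell_s=\ln(s/Q^2)$, $\ell_t=\ln(|t|/Q^2)$ and $\ell_u=\ln(|u|/Q^2)$,
$$\Omega_{qb\to qb}=\frac43\ell_s-\frac23\ell_t+\frac{14}3\ell_u,\qquad\Omega_{q\bar q\to b\bar b}=-\frac23\ell_s+\frac{14}3\ell_t+\frac43\ell_u,$$
$$\Omega_{gg\to b\bar b}=\frac{6(9u^2-s^2)\,\ell_t+6(9t^2-s^2)\,\ell_u+\big[24(t^2+u^2)+\frac{10}3s^2\big]\ell_s}{9(t^2+u^2)-s^2}.$$
Here $t=(p_1-p_3)^2$ for the process $12\to34$. The channel $\bar qb\to\bar qb$ follows from the first expression by $s\leftrightarrow u$, and $gb\to gb$ from the last by $s\leftrightarrow t$. Charge-conjugate channels have the same $\Omega$. In each case the coefficients add up to $C_\Sigma$, as colour conservation requires.
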